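\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{cite}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{unlabeledthm}{Theorem}

\def\PP{\mathbb{P}}
\def\Sm{\mathfrak{S}}
\def\Des{\operatorname{Des}}
\def\sgn{\operatorname{sgn}}
\def\eps{\varepsilon}

\title{\bf Sorting the colorings of a hypertree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Taylor proved that the chromatic symmetric function of a hypertree with prime-sized edges is a sum of fundamental quasisymmetric functions $F_S$, one for each labeling of the vertices. We give a short, self-contained proof of his formula by recognizing his descents as the descents of a lexicographic order. With a different rule for breaking ties, the same argument shows that every hypertree is $F$-positive, as Taylor conjectured.
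\end{abstract}

\section{Introduction}\label{sec:intro}

Stanley introduced the chromatic symmetric function for graphs in \cite{stanley95} and for hypergraphs in \cite{stanley98}. A \emph{hypergraph} $H=(V,E)$ consists of a finite set $V$ and a family $E$ of subsets of $V$, its \emph{edges}, each of size at least two. A \emph{coloring} is a map $\chi:V\to\PP=\{1,2,\ldots\}$, and it is \emph{proper} if it is constant on no edge. The \emph{chromatic symmetric function} of $H$ is
$$X_H=\sum_{\chi\text{ proper}}\ \prod_{v\in V}x_{\chi(v)}.$$

Put $n=|V|$. Like any homogeneous symmetric function of degree $n$, the series $X_H$ has a unique expansion in Gessel's \emph{fundamental quasisymmetric functions} \cite{gessel}
$$F_S=\sum_{\substack{i_1\le\cdots\le i_n\\ i_j<i_{j+1}\text{ for }j\in S}}x_{i_1}\cdots x_{i_n},\qquad S\subseteq[n-1].$$
We call $X_H$ \emph{$F$-positive} when no coefficient in this expansion is negative. This is always so for graphs \cite{stanley95}, but it already fails for two triples with two common vertices \cite{taylor}.

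A \emph{path} from $v_1$ to $v_{l+1}$ is a sequence $v_1,f_1,v_2,\ldots,f_l,v_{l+1}$ of distinct vertices $v_i$ and distinct edges $f_i$ with $v_i,v_{i+1}\in f_i$. We call the triples $v_i,f_i,v_{i+1}$ its \emph{steps}. A \emph{cycle} is defined in the same way, except that $v_{l+1}=v_1$ and $l>1$. A \emph{hypertree} is a connected hypergraph without cycles; any two of its vertices are joined by exactly one path. Write $\Sm_V$ for the set of bijections $V\to[n]$. Our purpose is to give a simple proof of the main theorem of \cite{taylor}, which is stated in full as Theorem~\ref{thm:main} below.

\begin{unlabeledthm}[Taylor]
If every edge of the hypertree $H$ has prime size, then
$$X_H=\sum_{\pi\in\Sm_V}F_{\Des_H(\pi)},$$
where $\Des_H(\pi)$ is the set of $H$-descents of $\pi$. In particular, $X_H$ is $F$-positive.
\end{unlabeledthm}

The only earlier proof we know is Taylor's. It treats one edge by the cyclic standardization of Gessel and Reutenauer \cite{gr}, glues the resulting orders into posets, and applies the fundamental theorem of $(P,\omega)$-partitions \cite{stanley72,gessel}. To reach the $H$-descents, it then builds a particular $\omega$ by inserting total orders into one another along a special ordering of the edges, and analyzes this $\omega$ by induction. Later work on hypertrees has gone in other directions. Machacek \cite{machacek} studied how much of a uniform hypertree is determined by $X_H$, and Pawlowski \cite{pawlowski} proved Schur-positivity, and hence $F$-positivity, for hyperforests whose edges can be properly $2$-colored.

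We keep the idea of Gessel and Reutenauer, and replace everything after it by one observation: if each vertex is sent to the list of its nearest vertices in the various edges, then $H$-descents become lexicographic comparisons of lists. The labeling that belongs to a coloring is then obtained by a single sort. No posets, $P$-partitions or induction on the hypertree are needed, and the edges may be ordered arbitrarily.

Section~\ref{sec:single} handles one edge and Section~\ref{sec:main} proves the theorem; these two sections are the whole proof, and they use no outside results. Section~\ref{sec:any} is a supplement in which we remove the primality hypothesis from the $F$-positivity statement, proving \cite[Conjecture 1]{taylor}. Section~\ref{sec:end} lists two questions.

\section{The single edge case}\label{sec:single}

Let $f$ and $g$ be maps from a finite set $U$ to totally ordered sets. We write $f\sim g$, and call the maps \emph{equivalent}, if
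$$f(y)<f(z)\iff g(y)<g(z)\qquad\text{for all }y,z\in U.$$
An injective $f$ is equivalent to exactly one element of $\Sm_U$, its \emph{standardization}. We write composition as juxtaposition, and $(f_1,\ldots,f_r)$ denotes the map $y\mapsto(f_1(y),\ldots,f_r(y))$. Tuples are always compared lexicographically, so inner parentheses can be ignored. The following rules are immediate, and we use them freely.
\begin{itemize}
\item If $f\sim g$, then $fh\sim gh$ for every map $h$ into $U$. In particular, an equivalence can be restricted to a subset.
\item Up to equivalence, we may replace an entry of a tuple by an equivalent map, delete a constant entry, or delete everything that follows an injective entry.
\end{itemize}

The next lemma is a restatement of \cite[Theorem 1]{taylor}. Its solution ranks the rotations of a word, as in \cite{gr}; descriptions of this ranking by a recursion are also familiar from the theory of suffix arrays \cite{ktv}.

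\begin{lemma}\label{lem:single}
Let $c$ be a cyclic permutation of a set $e$ of prime size $m$, and let $\chi:e\to\PP$. The relation
\begin{equation}\label{eq:local}
\sigma\sim(\chi,\sigma c)
\end{equation}
has no solution $\sigma\in\Sm_e$ if $\chi$ is constant, and exactly one otherwise.
\end{lemma}

\begin{proof}
For constant $\chi$ the relation says $\sigma\sim\sigma c$. This means $\sigma=\sigma c$, which is false.

Let $\chi$ be nonconstant, and put $w=(\chi,\chi c,\ldots,\chi c^{m-1})$. Then $w$ is injective. Indeed, $w(y)=w(c^dy)$ with $0<d<m$ would give $\chi=\chi c^d$, and $c^d$ is an $m$-cycle because $m$ is prime, so $\chi$ would be constant. Substituting \eqref{eq:local} into itself, we see that any solution satisfies
$$\sigma\sim(\chi,\sigma c)\sim(\chi,\chi c,\sigma c^2)\sim\cdots\sim(w,\sigma c^m)\sim w.$$
Conversely, if $\sigma\sim w$ then $(\chi,\sigma c)\sim(\chi,wc)\sim(w,\chi c^m)\sim w\sim\sigma$. So the standardization of $w$ is the one solution.
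\end{proof}

\section{Proof of the combinatorial interpretation}\label{sec:main}

Let $H=(V,E)$ be a hypertree, with its edges $e_1,\ldots,e_k$ listed in any order. We first project $V$ onto each edge. These projections are the usual nearest-point maps of a tree, often called gates \cite{ds}.

\begin{lemma}\label{lem:gate}
There are maps $g_j:V\to e_j$ with the following property, for all distinct $y,z\in V$. If the path from $y$ to $z$ avoids $e_j$, then $g_j(y)=g_j(z)$. If it has a step $u,e_j,v$, then $g_j(y)=u$ and $g_j(z)=v$. In particular, $g_j$ is the identity on $e_j$ and is constant on every other edge.
\end{lemma}

\begin{proof}
Remove $e_j$ from $E$, keeping all the vertices. Each component of the result contains a vertex of $e_j$, since $H$ is connected. It contains only one, since a path between two of them would form a cycle with $e_j$. Let $g_j(y)$ be the vertex of $e_j$ in the component of $y$. A path avoiding $e_j$ stays in one component, while a path with a step $u,e_j,v$ joins $y$ to $u$ and $v$ to $z$ without using $e_j$. For the last statement, take paths with one step.
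\end{proof}

We now recall Taylor's definition. Choose a cyclic permutation $c_j$ of each edge $e_j$. Given $\pi\in\Sm_V$ and $i\in[n-1]$, let $u,e_j,v$ be the step with the least index $j$ on the path from $\pi^{-1}(i)$ to $\pi^{-1}(i+1)$. Then $i$ is an \emph{$H$-descent} of $\pi$ if $\pi c_j(u)>\pi c_j(v)$, and $\Des_H(\pi)$ is the set of all such $i$.

For $S\subseteq[n-1]$, let $A(\pi,S)$ be the set of colorings $\chi$ with $\chi\pi^{-1}(1)\le\cdots\le\chi\pi^{-1}(n)$, where the $i$th inequality is required to be strict for $i\in S$. The generating function of $A(\pi,S)$ is $F_S$ by definition.

\begin{thm}\label{thm:main}
Let $H$ be a hypertree whose edges have prime size. For any ordering of the edges and any choice of the cyclic permutations $c_j$, the set of proper colorings of $H$ is the disjoint union of the sets $A(\pi,\Des_H(\pi))$, $\pi\in\Sm_V$. Consequently
$$X_H=\sum_{\pi\in\Sm_V}F_{\Des_H(\pi)}.$$
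\end{thm}

\noindent This contains \cite[Theorem 8]{taylor}, where each $e_{j+1}$ is also required to meet $e_1\cup\cdots\cup e_j$ in one vertex.

\begin{proof}
For $\pi\in\Sm_V$ put $K=(\pi c_1g_1,\ldots,\pi c_kg_k)$. Let $y=\pi^{-1}(i)$ and $z=\pi^{-1}(i+1)$, and let $u,e_j,v$ be the step of least index on the path from $y$ to $z$. By Lemma~\ref{lem:gate}, the lists $K(y)$ and $K(z)$ first differ in position $j$, where their entries are $\pi c_j(u)$ and $\pi c_j(v)$. So $K(y)>K(z)$ if $i$ is an $H$-descent, and $K(y)<K(z)$ if it is not. Therefore $\chi\in A(\pi,\Des_H(\pi))$ exactly when $(\chi,K)$ increases strictly along $\pi^{-1}(1),\ldots,\pi^{-1}(n)$, that is, when
\begin{equation}\label{eq:global}
\pi\sim(\chi,\ \pi c_1g_1,\ \ldots,\ \pi c_kg_k).
\end{equation}
We fix $\chi$ and count the solutions $\pi$ of \eqref{eq:global}.

On the edge $e_j$, the map $g_j$ is the identity and the other projections are constant, so \eqref{eq:global} restricts to $\pi\sim(\chi,\pi c_j)$. Thus the standardization of $\pi|_{e_j}$ solves \eqref{eq:local} on $e_j$. By Lemma~\ref{lem:single}, there is no such $\pi$ if $\chi$ is improper.

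Let $\chi$ be proper, and let $\sigma_j$ be the unique solution of \eqref{eq:local} on $e_j$. Consider the relation
\begin{equation}\label{eq:sort}
\pi\sim(\chi,\ \sigma_1c_1g_1,\ \ldots,\ \sigma_kc_kg_k).
\end{equation}
We have just seen that \eqref{eq:global} implies $\pi|_{e_j}\sim\sigma_j$ for all $j$. So does \eqref{eq:sort}, which restricts on $e_j$ to $\pi\sim(\chi,\sigma_jc_j)\sim\sigma_j$. In either case $\pi c_jg_j\sim\sigma_jc_jg_j$ for all $j$, and hence \eqref{eq:global} and \eqref{eq:sort} have the same solutions. But the right side of \eqref{eq:sort} does not involve $\pi$, and it is injective because any two vertices are separated by some $g_j$. Its standardization is therefore the only solution.
\end{proof}

For example, take $e_1=\{1,2,3\}$ and $e_2=\{3,4,5\}$ with $c_1=(1\,2\,3)$ and $c_2=(3\,4\,5)$. Give vertex $3$ the color $2$ and the other vertices the color $1$. Then $\sigma_1$ sends $1,2,3$ to $1,2,3$, and $\sigma_2$ sends $3,4,5$ to $3,1,2$. At the vertices $1,\ldots,5$ the right side of \eqref{eq:sort} takes the values
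$$(1,2,1),\quad(1,3,1),\quad(2,1,1),\quad(1,1,2),\quad(1,1,3).$$
Sorting puts the vertices in the order $4,5,1,2,3$. This labeling has $\Des_H(\pi)=\{4\}$, and the colors $1,1,1,1,2$ do increase strictly at position $4$.

\section{Edges of arbitrary size}\label{sec:any}

Primality was used only in Lemma~\ref{lem:single}. We now replace the tie-breaker $\sigma c$ by one that works on an edge of any size.

List the vertices of an edge $e$ as $v_0,\ldots,v_d$. For an injective map $\sigma:e\to\PP$, put
$$\eps_i(\sigma)=\sgn\big(\sigma(v_i)-\sigma(v_{i-1})\big)\quad(1\le i\le d),\qquad \eps_{d+1}(\sigma)=-\eps_1(\sigma),$$
and define $\sigma^*:e\to\mathbb{Z}$ by
$$\sigma^*(v_i)=i\,\eps_{i+1}(\sigma)\qquad(0\le i\le d).$$
The map $\sigma^*$ is injective, and it depends only on the equivalence class of $\sigma$. Since $|\sigma^*(v_i)|=i$, the difference $\sigma^*(v_i)-\sigma^*(v_{i-1})$ has sign $\eps_{i+1}(\sigma)$. The device of shifting signs around a cycle with one reversal comes from the pseudo unique sink orientations of the cube constructed by Bosshard and G\"artner \cite[Section 4]{bg}.

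\begin{lemma}\label{lem:any}
Let $\chi:e\to\PP$. The relation $\sigma\sim(\chi,\sigma^*)$ has no solution $\sigma\in\Sm_e$ if $\chi$ is constant, and exactly one otherwise.
\end{lemma}

\begin{proof}
Put $\delta_i=\sgn(\chi(v_i)-\chi(v_{i-1}))\in\{-1,0,1\}$. Comparing $v_{i-1}$ with $v_i$ shows that the signs $\eps_i=\eps_i(\sigma)$ of any solution satisfy
\begin{equation}\label{eq:signs}
\eps_i=\begin{cases}\delta_i&\text{if }\delta_i\ne0,\\ \eps_{i+1}&\text{if }\delta_i=0\end{cases}\quad(1\le i\le d),\qquad\eps_{d+1}=-\eps_1.
\end{equation}
For constant $\chi$ this gives $\eps_1=\cdots=\eps_{d+1}=-\eps_1$, which is impossible.

Otherwise some $\delta_l$ is nonzero. Then \eqref{eq:signs} has exactly one solution in signs $\pm1$: starting from $\eps_l=\delta_l$, it prescribes $\eps_{l-1},\ldots,\eps_1,\eps_{d+1},\eps_d,\ldots,\eps_{l+1}$ in turn. Using these signs, define $\tau(v_i)=i\,\eps_{i+1}$. Any solution $\sigma$ has $\sigma^*=\tau$, so it must be the standardization of $(\chi,\tau)$. Conversely, this standardization $\sigma$ has $\eps_i(\sigma)=\eps_i$ for all $i$ by \eqref{eq:signs}. Hence $\sigma^*=\tau$, and $\sigma$ is a solution.
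\end{proof}

Now let $H$ be any hypertree. Order its edges, and list the vertices of each edge, in any way. For $\pi\in\Sm_V$ write $\pi_j^*=(\pi|_{e_j})^*$. Let $\Des^*_H(\pi)$ be the set of $i\in[n-1]$ for which $\pi_j^*(u)>\pi_j^*(v)$, where $u,e_j,v$ is again the step of least index on the path from $\pi^{-1}(i)$ to $\pi^{-1}(i+1)$.

\begin{thm}\label{thm:any}
For every hypertree $H$, the set of proper colorings is the disjoint union of the sets $A(\pi,\Des^*_H(\pi))$, $\pi\in\Sm_V$. Consequently $X_H=\sum_{\pi\in\Sm_V}F_{\Des^*_H(\pi)}$, and $X_H$ is $F$-positive.
\end{thm}

\begin{proof}
We repeat the proof of Theorem~\ref{thm:main} with $\pi_j^*$ in place of $\pi c_j$. By Lemma~\ref{lem:gate}, we have $\chi\in A(\pi,\Des^*_H(\pi))$ if and only if $\pi\sim(\chi,\pi_1^*g_1,\ldots,\pi_k^*g_k)$. On $e_j$ this restricts to $\pi\sim(\chi,\pi_j^*)$, so by Lemma~\ref{lem:any} it has no solution when $\chi$ is improper. When $\chi$ is proper, let $\sigma_j$ be the solution given by Lemma~\ref{lem:any} on $e_j$. Each of the relations
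$$\pi\sim(\chi,\pi_1^*g_1,\ldots,\pi_k^*g_k)\qquad\text{and}\qquad\pi\sim(\chi,\sigma_1^*g_1,\ldots,\sigma_k^*g_k)$$
implies $\pi|_{e_j}\sim\sigma_j$, and hence $\pi_j^*=\sigma_j^*$, for every $j$. So they have the same solutions, and the second has exactly one.
\end{proof}

For a single edge of size $n$, Theorem~\ref{thm:any} divides the nonconstant colorings into sets $A(\pi,S)$, one for each $\pi$. Taylor obtained such a partition for prime $n$ and, by computer, for $n=4$, and he asked for one in general \cite[Section 5]{taylor}. As he observed, its existence is equivalent to the partitionability, in the sense of \cite{bk}, of the Coxeter complex of type $A_{n-1}$ with its empty face removed.

\section{Suggestions for future work}\label{sec:end}

When the edges have prime size, Theorems~\ref{thm:main} and~\ref{thm:any} show that $\Des_H$ and $\Des^*_H$ have the same distribution on $\Sm_V$, whatever choices are made in defining them. It would be pleasant to have a direct bijection of $\Sm_V$ that carries one statistic to the other.

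The absence of cycles entered our arguments only through Lemma~\ref{lem:gate}. Some hypothesis of this kind is needed, by the example mentioned in the introduction. Yet graphs are $F$-positive however many cycles they have. Is there a natural class of $F$-positive hypergraphs that contains both the graphs and the hypertrees, and can its $F$-coefficients be found by sorting?

\begin{thebibliography}{99}

\bibitem{bg} V. Bosshard and B. G\"artner, Pseudo unique sink orientations, arXiv:1704.08481 (2017).

\bibitem{bk} F. Breuer and C. J. Klivans, Scheduling problems, \emph{J. Combin. Theory Ser. A} 139 (2016), 59--79.

\bibitem{ds} A. W. M. Dress and R. Scharlau, Gated sets in metric spaces, \emph{Aequationes Math.} 34 (1987), 112--120.

\bibitem{gessel} I. M. Gessel, Multipartite $P$-partitions and inner products of skew Schur functions, in \emph{Combinatorics and Algebra}, Contemp. Math. 34, Amer. Math. Soc., 1984, 289--317.

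\bibitem{gr} I. M. Gessel and C. Reutenauer, Counting permutations with given cycle structure and descent set, \emph{J. Combin. Theory Ser. A} 64 (1993), 189--215.

\bibitem{ktv} G. Kucherov, L. T\'othm\'er\'esz and S. Vialette, On the combinatorics of suffix arrays, arXiv:1206.3877 (2012).

\bibitem{machacek} J. Machacek, Plurigraph coloring and scheduling problems, \emph{Electron. J. Combin.} 24(2) (2017), P2.29.

\bibitem{pawlowski} B. Pawlowski, Chromatic symmetric functions via the group algebra of $S_n$, \emph{Algebr. Comb.} 5 (2022), 1--20.

\bibitem{stanley72} R. P. Stanley, \emph{Ordered structures and partitions}, Mem. Amer. Math. Soc. 119, 1972.

\bibitem{stanley95} R. P. Stanley, A symmetric function generalization of the chromatic polynomial of a graph, \emph{Adv. Math.} 111 (1995), 166--194.

\bibitem{stanley98} R. P. Stanley, Graph colorings and related symmetric functions: ideas and applications, \emph{Discrete Math.} 193 (1998), 267--286.

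\bibitem{taylor} J. Taylor, Chromatic symmetric functions of hypertrees, \emph{Electron. J. Combin.} 24(2) (2017), P2.2. Statement numbers refer to arXiv:1506.08262.

\end{thebibliography}

\end{document}
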